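\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{An elementary proof of the lower bound for gaps between sums of two squareful numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalmynin and Konyagin showed that for $x\geq 3$ some subinterval of $[1,x]$ of length $\gg \ln x/(\ln\ln x)^2$ is free of sums of two squareful numbers. We give a short elementary proof of their theorem. It needs no $L$-functions, and the only facts about the distribution of primes that it uses are the estimates of Chebyshev and Mertens.
\end{abstract}

\section{Introduction}

The squareful numbers are $0$ and the positive integers $n$ such that $p\mid n$ implies $p^2\mid n$ for every prime $p$. Each of them can be written as $a^3y^2$ with integers $a\geq 1$, $y\geq 0$. Up to $x$ there are only $O(\sqrt x)$ of them \cite{Gol}, which is also the order of the number of squares. Nevertheless, the set $\mathcal V$ of sums of two squareful numbers is much larger than the set of sums of two squares. The counting function of the latter has order $x/\sqrt{\ln x}$ by Landau's theorem \cite{Lan}, while for $\mathcal V$ Blomer \cite{Blo} obtained the following.

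\begin{theorem}
Put $\alpha=1-2^{-1/3}$. As $x\to+\infty$,
\[
|\mathcal V\cap[1,x]|=x(\ln x)^{-\alpha+o(1)}.
\]
\end{theorem}

Blomer and Granville \cite{BlGr} later replaced the factor $(\ln x)^{o(1)}$ by $(\ln\ln x)^{O(1)}$.

Write $M(x)$ for the greatest length of an interval in $[1,x]$ disjoint from $\mathcal V$. The average gap has length $(\ln x)^{\alpha+o(1)}$ by Theorem 1. Kalmynin and Konyagin \cite{KK} found much longer gaps, and our purpose is to give a simpler proof of their result.

\begin{theorem}
The bound
\[
M(x)\gg\frac{\ln x}{(\ln\ln x)^2}
\]
holds throughout the range $x\geq 3$.
\end{theorem}

As with sums of two squares \cite{Erd,Ric,DEKKM}, the gap is located by congruences. We keep the plan of \cite{KK}: attach a few random primes to each position in the gap, pass to the arithmetic progression that they determine, and count the values of the forms $a^3y^2+b^3z^2$ in it. In \cite{KK} the primes come from a version of Linnik's theorem, which involves a possible exceptional zero. The random sets must then meet three separate requirements, and the pairs $(a,b)$ are divided into five classes.

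We make two changes. First, if a prime $p$ is drawn with weight $(\ln p)/p$, then a pigeonhole argument in the style of Gallagher's larger sieve \cite{Gal} can replace Linnik's theorem. Second, we average a single series $\sum c^{-6/5}$ and then raise it to a power greater than $1$. This gives one estimate which covers all pairs $(a,b)$ together.

\section{Proof of Theorem 2}

The letter $p$ denotes a prime, $\tau$ is the divisor function, and implied constants are absolute unless indicated by a subscript. We use the elementary estimates (see \cite[Chapter 2]{MV})
\[
\sum_{p\leq N}\ln p\ll N,\qquad \sum_{p\leq N}\frac{\ln p}{p}=\ln N+O(1),\qquad \tau(n)\ll_\varepsilon n^\varepsilon .
\]

Two lemmas are needed. The first says that, in a logarithmic sense, $-c$ cannot be a quadratic residue for much more than half of the primes up to a high power of $c$.

\begin{lemma}
Let $c$ be a positive integer and $N$ the square of a positive integer. Then
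\[
\sum_{\substack{2<p\leq N\\ (-c/p)=1}}\frac{\ln p}{p}\leq\frac12\ln(cN)+O(1).
\]
\end{lemma}

\begin{proof}
Consider the $N$ points of the grid $\{1,\ldots,\sqrt N\}^2$, and put
\[
D=\prod\left((y-y')^2+c(z-z')^2\right),
\]
the product being over ordered pairs of distinct grid points $(y,z)$, $(y',z')$. Clearly $1\leq D\leq(2cN)^{N^2}$.

Let $p$ be a prime occurring in the sum, and choose $r\not\equiv0$ with $r^2\equiv-c\pmod p$. The function $y+rz \bmod p$ takes at most $p$ values. By the Cauchy--Schwarz inequality, it therefore takes equal values on at least $N^2/p-N$ ordered pairs of distinct points. For each such pair, $p$ divides the corresponding factor of $D$. The same is true with $-r$ in place of $r$. If a pair is counted both times, then $y\equiv y'$ and $z\equiv z'\pmod p$, so its factor is divisible by $p^2$. Hence the exponent of $p$ in $D$ is at least $2(N^2/p-N)$, and
\[
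2\sum_{\substack{2<p\leq N\\ (-c/p)=1}}\left(\frac{N^2}{p}-N\right)\ln p\leq\ln D\leq N^2\ln(2cN).
\]
Divide by $2N^2$ and use $\sum_{p\leq N}\ln p\ll N$.
\end{proof}

For odd squarefree $q$, define
\[
\mathcal C(q)=\left\{c\in\mathbb Z_{\geq1}:\ \leg{-c}{p}=1\text{ for every }p\mid q\right\}.
\]
The second lemma provides moduli for which this set is very thin. What matters is that the constant $0.49$ is less than $1/2$, because each prime factor of $q$ will later cost a factor of $2$.

\begin{lemma}
Let $K$ be a sufficiently large integer and $E$ any set of at most $2^K$ primes. There is a squarefree $q>1$ with at most $K$ prime factors, all lying in $(2^K,2^{100K}]\setminus E$, such that
\[
\sum_{c\in\mathcal C(q)}\frac{\tau(c)^2}{c^{3/2}}\ll 0.49^K.
\]
\end{lemma}

\begin{proof}
Put $Z=2^K$, and give each prime $p$ the weight $(\ln p)/p$. A prime exceeding $Z$ has weight at most $(\ln Z)/Z$. So the set $\mathcal P$ of primes in $(Z,Z^{100}]\setminus E$ has total weight at least $98\ln Z-O(1)$. For any $c\leq Z^5$, Lemma 1 with $N=Z^{100}$ shows that the primes of $\mathcal P$ with $\leg{-c}{p}=1$ have total weight at most $52.5\ln Z+O(1)$. For large $K$ this is less than $0.55$ times the weight of $\mathcal P$.

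Draw $K$ primes from $\mathcal P$ independently, with probabilities proportional to their weights, and let $q$ be the product of the distinct primes drawn. Each $c\leq Z^5$ belongs to $\mathcal C(q)$ with probability at most $0.55^K$. Thus
\[
\mathbb E\sum_{c\in\mathcal C(q)}c^{-6/5}\leq 0.55^K\sum_{c\leq Z^5}c^{-6/5}+\sum_{c>Z^5}c^{-6/5}\ll0.55^K+Z^{-1}\ll 0.55^K.
\]
Fix a $q$ for which the series does not exceed its expectation. Since $\tau(c)^2\ll c^{3/50}$, and $\sum t_i^{6/5}\leq(\sum t_i)^{6/5}$ for nonnegative $t_i$, we obtain
\[
\sum_{c\in\mathcal C(q)}\frac{\tau(c)^2}{c^{3/2}}\ll\sum_{c\in\mathcal C(q)}c^{-36/25}\leq\Bigg(\sum_{c\in\mathcal C(q)}c^{-6/5}\Bigg)^{6/5}\ll0.55^{6K/5}.
\]
Finally, $0.55^6<0.028<0.49^5$.
\end{proof}

With these moduli in hand, we can construct the gap.

\begin{proof}[Proof of Theorem 2]
Let $H$ be a large integer and $K=\lceil100\ln H\rceil$, so that
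\[
2^K\geq H^2\geq HK,\qquad 0.98^K\leq H^{-2}.
\]
Apply Lemma 2 $H$ times, each time taking for $E$ the set of primes already used. This gives pairwise coprime moduli $q_1,\ldots,q_H$. Their product $P$ is squarefree and has at most $HK$ prime factors, all greater than $H^2$. In particular,
\begin{equation}\label{recip}
\sum_{p\mid P}\frac1p\leq\frac KH=o(1)\qquad(H\to\infty).
\end{equation}
By the Chinese Remainder Theorem there is a $u$ with $q_j\mid u+j$ for $1\leq j\leq H$. Let $U$ be the set of the $P^{17}$ integers $v\in[1,P^{18}]$ with $v\equiv u\pmod P$. We shall find $v\in U$ such that none of $v+1,\ldots,v+H$ lies in $\mathcal V$.

If $p\mid q_j$, then $p^2\mid v+j$ for exactly $|U|/p$ elements $v\in U$. Discard these elements, for all $j$ and all $p\mid q_j$. By \eqref{recip}, only $o(|U|)$ elements are lost.

Now fix $j$, and suppose that $v\in U$ has not been discarded and that
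\begin{equation}\label{rep}
v+j=a^3y^2+b^3z^2,\qquad a,b\geq1,\quad y,z\geq0.
\end{equation}
If a prime $p\mid q_j$ divided one summand, it would divide both. As the summands are squareful, $p^2$ would then divide $v+j$, which has been excluded. Hence $p\nmid abyz$, and $(a^2y)^2\equiv-ab\,(bz)^2\pmod p$. It follows that $ab\in\mathcal C(q_j)$ and $y,z\geq 1$. Since $v+j\leq2P^{18}$, we also have
\begin{equation}\label{size}
a,b\leq2P^6,\qquad y\leq2P^9a^{-3/2},\qquad z\leq2P^9b^{-3/2}.
\end{equation}

For $ab\in\mathcal C(q_j)$, let $\rho(a,b)$ be the number of solutions $(y,z)$ modulo $P$ of
\[
a^3y^2+b^3z^2\equiv u+j\pmod P.
\]
Consider this congruence modulo a prime $p\mid P$. If $p\mid q_j$, then $p\nmid ab$. If $p\mid q_i$ with $i\neq j$, then $u+j\equiv j-i\not\equiv0\pmod p$. So either there are no solutions, or one of $a,b$ is invertible and there are at most $2p$. Moreover, when $p\nmid q_jab$ the congruence defines a nonsingular conic over $\mathbb F_p$, which has at most $p+1$ points (project from one of them). Multiplying these bounds and using \eqref{recip}, we get
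\begin{equation}\label{rho}
\rho(a,b)\leq2^K\tau(ab)\prod_{p\mid P}(p+1)\ll2^K\tau(ab)P.
\end{equation}

Let $B_j$ be the number of undiscarded $v\in U$ with $v+j\in\mathcal V$. Each such $v$ is determined by a quadruple $(a,b,y,z)$ as in \eqref{rep}. Sorting $y$ and $z$ into residue classes modulo $P$ and using \eqref{size}, we find that
\[
B_j\leq\sum_{\substack{a,b\leq2P^6\\ ab\in\mathcal C(q_j)}}\rho(a,b)\left(\frac{2P^8}{a^{3/2}}+1\right)\left(\frac{2P^8}{b^{3/2}}+1\right).
\]
Expand the product. By the trivial bound $\rho(a,b)\leq P^2$, the three terms involving a $1$ contribute $O(P^2(P^8\cdot P^6+P^{12}))=O(P^{16})$. In the remaining term we use \eqref{rho} and note that each $c=ab$ arises from at most $\tau(c)$ pairs. Lemma 2 then gives
\[
B_j\ll2^KP^{17}\sum_{c\in\mathcal C(q_j)}\frac{\tau(c)^2}{c^{3/2}}+P^{16}\ll\left(0.98^K+\frac1P\right)|U|\ll\frac{|U|}{H^2}.
\]
Thus $B_1+\dots+B_H=o(|U|)$, and the required $v$ exists once $H$ is large.

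Since $P\leq2^{100HK^2}$, the interval $[v+1,v+H]$ lies below $\exp(CH(\ln H)^2)$ for an absolute constant $C\geq1$. For large $x$, take
\[
H=\left\lfloor\frac{\ln x}{C(\ln\ln x)^2}\right\rfloor.
\]
Then $CH(\ln H)^2\leq\ln x$, so $M(x)\geq H-1\gg\ln x/(\ln\ln x)^2$. For bounded $x\geq3$ the theorem follows from $M(x)\geq1$.
\end{proof}

\section{Acknowledgements}

Theorem 2 is due to Kalmynin and Konyagin \cite{KK}. So are the ideas of choosing the primes at random, discarding multiples of $p^2$, and counting points on conics modulo $P$. No novelty is claimed for the method of Lemma 1. It is Gallagher's product-of-differences argument \cite{Gal}, applied in $\mathbb Z[\sqrt{-c}]$. A version of his sieve for number fields appears in \cite{EEHK}, and Byszewski, Fr\k{a}czyk and Szumowicz \cite{BFS} use the same kind of product to prove a related lower bound for Euler--Kronecker constants.

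\end{document}
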